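\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\esc}{\mathrm{Esc}_+}
\newcommand{\gen}{\mathrm{Gen}_\mu}

\title{The range of stable branching random walks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic size of the range of a branching random walk in $\Z^d$ conditioned to have $n$ vertices, when the critical offspring distribution is attracted to a stable law of index $\alpha\in(1,2]$. Below the dimension $d_c=\frac{2\alpha}{\alpha-1}$, the rescaled range converges to the volume covered by the Brownian snake on the stable tree. At $d_c$ we prove a law of large numbers with an explicit normalization, which is of order $n(\log n)^{-1/(\alpha-1)}$ for power tails. Above $d_c$ and for $\alpha<2$, we find the fluctuations. They are never Gaussian, they have order $n^{\frac{d}{\alpha(d-2)}+o(1)}$, and they depend only on the degrees of the tree. We also give exact asymptotics for the probability of visiting a distant finite set in all recurrent cases.
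\end{abstract}

\section{Introduction}

Let $T$ be a finite plane tree and $\theta$ a distribution on $\Z^d$. Give the edges of $T$ independent jumps with law $\theta$, and let $W_T(u)$ be the sum of the jumps between the root and the vertex $u$. The range $R(T)$ is the number of sites visited by this $T$-walk. We study it for $T=\T_n$, a critical $\mu$-Bienaym\'e tree $\T$ conditioned to have $n$ vertices. The integer $n$ is always such that this conditioning makes sense.

When $\mu$ has a finite variance, the first order of $R(\T_n)$ is known from Le Gall \& Lin \cite{LL1,LL2} and Zhu \cite{Zhu}: it is $n^{d/4}$ for $d\le3$, $n/\log n$ for $d=4$, and $n$ for $d\ge5$. Much less is known when $\mu$ is only attracted to an $\alpha$-stable law. Set
\[
d_c=\frac{2\alpha}{\alpha-1}.
\]
Le Gall \& Lin \cite{LL1} proved that
\begin{equation}\label{eq:LL}
R(\T_n)/n\xrightarrow{(\P)}\P(\esc),\qquad\text{and that }\P(\esc)>0\text{ if }d>d_c,
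\end{equation}
where $\esc$ is the event that the walk indexed by their invariant tree never returns to its starting point. They asked whether the condition $d>d_c$ is sharp. Aurillard \cite{Aur} recently showed that $R(\T_n)=o_\P(n)$ for $d<d_c$, and that both behaviours can occur at $d=d_c$. These results leave open the actual size of the range whenever it is sublinear, and the size of its fluctuations when it is linear. This paper addresses both questions, under the following standing assumption.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item $\mu$ has mean $1$, and there are $\alpha\in(1,2]$ and a slowly varying function $L$ such that its generating function satisfies
\[
\psi(s):=\gen(1-s)-(1-s)=s^\alpha L(1/s).
\]
\item $\theta$ is centered and its support generates $\Z^d$. It has a finite moment of some order $>d_c$ if $d\le d_c$, and a finite moment of order $d-1$ if $d>d_c$.
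\end{itemize}
\end{assumption}

Let $\Sigma_\theta^2$ be the covariance matrix of $\theta$, let $\|x\|=|\Sigma_\theta^{-1}x|$, and let $v_\theta$ be the volume of the unit ball of this norm. For $d\ge3$ put $C_\theta=\frac{2}{d(d-2)v_\theta}$. Finally define, for large $n$ and $t\geq 1$,
\[
b_n\ \text{ by }\ n\psi(1/b_n)=1,\qquad r_n=\sqrt{n/b_n},\qquad \Lambda(t)=\int_1^t\frac{L(s)}{s}\,ds .
\]
Thus $b_n=n^{1/\alpha+o(1)}$, and $r_n=n^{1/d_c+o(1)}$ is the order of the diameter of the set of visited sites.

\subsection{The range of recurrent stable BRW}

\subsubsection{In low dimension}

Let $X$ be the spectrally positive stable process with $\E(e^{-\lambda X_1})=e^{\lambda^\alpha}$, and let $(\mathsf H_t)_{t\in[0,1]}$ be the height process of its normalized excursion, which codes the stable tree. Given $\mathsf H$, let $\mathsf W$ be the continuous centered Gaussian process in $\R^d$ with covariance $(\min_{[s,t]}\mathsf H)\,\mathrm{Id}$.

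\begin{theorem}[Low dimension]\label{thm:low}
If $d<d_c$, then
\[
\frac{R(\T_n)}{r_n^d}\xrightarrow[n\to\infty]{(d)}\det(\Sigma_\theta)\,\Leb\bigl(\mathsf W([0,1])\bigr),
\]
and the limit is almost surely positive and finite.
\end{theorem}

For a finite variance this is the main result of \cite{LL2}. The proof given there uses second moments of local times, which are infinite in general. Ours uses first moments only.

\subsubsection{At the critical dimension}

Suppose that $d=d_c$. Aurillard \cite{Aur} proved that $\P(\esc)>0$ if $\sum_nL(n^{2/(\alpha-1)})/n<\infty$, which is equivalent to $\Lambda(\infty)<\infty$. In that case \eqref{eq:LL} gives the first order of the range. He also proved that $\P(\esc)=0$ if $\alpha=2$ or $L\to\infty$. The next theorem covers every case with $\Lambda(\infty)=\infty$.

\begin{theorem}[Critical dimension]\label{thm:crit}
If $d=d_c$ and $\Lambda(\infty)=\infty$, then
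\[
\frac{R(\T_n)}{n\gamma_n}\xrightarrow[n\to\infty]{(\P)}1,\qquad\text{where}\quad
\gamma_n=\frac1{C_\theta}\left(\frac{2}{(\alpha-1)^3\,\Lambda(b_n)}\right)^{\frac1{\alpha-1}}.
\]
\end{theorem}

In particular, Aurillard's sufficient condition for transience is necessary. If $L$ has a positive finite limit $L_\infty$, then $\Lambda(b_n)\sim\frac{L_\infty}{\alpha}\log n$. For example, the range has order $n/(\log n)^2$ for $\alpha=\frac32$ in $\Z^6$. For a finite variance $\sigma_\mu^2$ we find $\gamma_n\sim16\pi^2\det(\Sigma_\theta)/(\sigma_\mu^2\log n)$. This is the constant obtained in \cite{LL1} for geometric $\mu$ and in \cite{Zhu} for general $\mu$, in both cases for symmetric jumps with exponential moments.

\subsection{Fluctuations of the range of transient stable BRW}

In the finite variance setting, Bai \& Hu \cite{BH} obtained Gaussian fluctuations in dimension $d>16$ for a version of the range on an infinite tree. For $\alpha<2$ a different mechanism takes over. The descendants of a vertex with $k$ children fill a positive fraction of the ball of radius $k^{1/(d-2)}$ around it, and they create about $k^{d/(d-2)}$ repeated visits in doing so. We show that these local losses account for all the fluctuations.

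Set $\kappa=\frac d{d-2}$, so that $d>d_c$ means $\kappa<\alpha$. Let $\Pi(dx)=x^{-1-\alpha}dx/\Gamma(-\alpha)$ be the L\'evy measure of $X$. Let $(\Delta_t)_{t\le1}$ be the jumps of the bridge of $X$ from $0$ to $0$, and put
\begin{equation}\label{eq:Z}
Z^\epsilon=\sum_{t\le1}\Delta_t^{\kappa}\1_{\Delta_t>\epsilon}-\int_\epsilon^\infty x^\kappa\,\Pi(dx).
\end{equation}

\begin{theorem}[High dimension]\label{thm:high}
Assume that $\alpha<2$ and $d>d_c$. As $\epsilon\to0$, $Z^\epsilon$ converges in probability to a random variable $Z$ which has a density, and
\[
\frac{R(\T_n)-n\,\P(\esc)}{b_n^{\,d/(d-2)}}\xrightarrow[n\to\infty]{(d)}-\chi Z,
\qquad\text{where}\quad \chi=\kappa\,\Gamma(-\kappa)\,v_\theta\bigl(C_\theta\P(\esc)\bigr)^{\kappa}>0 .
\]
\end{theorem}

The fluctuation exponent $\frac{d}{\alpha(d-2)}$ is larger than $1/\alpha$ in every dimension, so there is no dimension above which a central limit theorem holds. We prove more: up to an error of smaller order, $R(\T_n)$ is a function of the degree sequence of the tree (Proposition~\ref{prop:degrees}).

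\begin{remark}
We do not treat the fluctuations when $d=d_c$ or $\alpha=2$, nor the Cauchy case $\alpha=1$.
\end{remark}

\subsection{Visiting probabilities}

For $A\subset\Z^d$, let $p_A(x)$ be the probability that a $\T$-walk started from $x$ visits $A$. For finite $A$, it is shown in \cite{Aur} that in the transient case $p_A(x)$ is asymptotic to the Green function multiplied by the branching capacity of $A$. In the remaining cases the set disappears from the asymptotics. We call them the \emph{recurrent case}: either $d<d_c$, or $d=d_c$ and $\Lambda(\infty)=\infty$.

\begin{theorem}[Visiting probabilities]\label{thm:hit}
Let $A$ be finite and nonempty, and let $x\to\infty$.
\begin{enumerate}[(i)]
\item If $d<d_c$, then $p_A(x)\sim(d_c-d)^{\frac1{\alpha-1}}\,\P\bigl(H(\T)>\|x\|^2\bigr)$, where $H(\T)$ is the height of $\T$.
\item If $d=d_c$ and $\Lambda(\infty)=\infty$, then $\|x\|^2\,p_A(x)^{\alpha-1}\Lambda\bigl(1/p_A(x)\bigr)\to2/(\alpha-1)^3$.
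\end{enumerate}
\end{theorem}

The finite variance cases are in \cite{LL2,Zhu}. In the stable setting, the closest results concern the maximal displacement, see Aurillard \& Mourichoux \cite{AM} and Hou \& Zhu \cite{HZ}. Our proof compares $p_A$ with sub- and supersolutions of a discrete version of $\frac12\Delta u=\psi(u)$. This method is classical for the continuous equation \cite{BV,Ver} and for super-Brownian motion \cite{DIP}.

\subsection{Outline}

Section~\ref{sec:frame} recalls the coding of $\T_n$ by a bridge and writes the range as an additive functional of the tree. Section~\ref{sec:hit} proves Theorem~\ref{thm:hit}. Section~\ref{sec:rec} deduces Theorems~\ref{thm:low} and~\ref{thm:crit}. Section~\ref{sec:high} proves Theorem~\ref{thm:high} and does not depend on the two previous sections. Appendix~\ref{app} constructs a regularly varying function needed in Section~\ref{sec:hit}.

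\begin{table}[h]
\centering
\begin{tabular}{cp{10.5cm}}
\toprule
$k_u$, $|u|$, $u\wedge w$ & number of children, height, last common ancestor;\\
$u_1,u_2,\dots$ & the vertices in depth-first order;\\
$T_u$ & the subtree formed by $u$ and its descendants;\\
$T|_j$, $T^{[s]}$ & the first $j$ vertices of $T$, the vertices of height at most $s$;\\
$B(r)$ & $\{x\in\Z^d:\|x\|\le r\}$;\\
$O_\P$, $o_\P$ & bounded in probability, negligible in probability;\\
$C$, $c$ & positive constants which may change from line to line.\\
\bottomrule
\end{tabular}
\caption{Notation.}
\end{table}

\section{Branching random walk and overlaps}\label{sec:frame}

\subsection{Framework}

Trees always carry their jumps, and the walk on a subtree $T_u$ starts from $0$. Let $S$ be the random walk with jump law $\theta$, and write $\mathsf Pw(x)=\E(w(x+S_1))$. We use the standard bound
\begin{equation}\label{eq:heat}
\sup_x\P(S_i=x)\le Ci^{-d/2}.
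\end{equation}
For $d\ge d_c$, the Green function $g$ of $S$ satisfies $g(x)\sim C_\theta\|x\|^{2-d}$ \cite{Uch}.

Put $\Phi(s)=\psi(s)/s$. Then
\begin{equation}\label{eq:Phi}
\Phi(s)=1-\sum_{k\ge0}\mu([k+1,\infty))(1-s)^k .
\end{equation}
So $\Phi$ is increasing and concave with $\Phi(0)=0$. It follows that $\Phi'(s)\le\Phi(s)/s$, $\psi'\le2\Phi$ and $\Phi(s)\ge cs$. Note also that $\Phi(1/b_n)=r_n^{-2}$.

\subsection{Properties of $\mu$-Bienaym\'e trees}

Let $\xi_i=(k_i,y_i)$, $i\ge1$, be i.i.d.\ with law $\mu\otimes\theta$. This sequence codes a forest of independent copies of $\T$: the $i$-th vertex in depth-first order has $k_i$ children and, unless it is a root, jump $y_i$ from its parent. The subtree $T_i$ of the $i$-th vertex is a function of $(\xi_i,\xi_{i+1},\dots)$ and is distributed as $\T$. Let $N=\#\T$. The local limit theorem and the Otter--Dwass formula give
\begin{equation}\label{eq:LLT}
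\sup_l\P(k_1+\dots+k_n=l)\le\frac C{b_n},\quad
n\P(N=n)=\P(k_1+\dots+k_n=n-1)\asymp\frac1{b_n},\quad \P(N>n)\asymp\frac1{b_n}.
\end{equation}

We call \emph{bridge} the sequence $(\xi_1,\dots,\xi_n)$ conditioned on $k_1+\dots+k_n=n-1$ and extended periodically. By the cycle lemma, exactly one $i_0\in[1,n]$ satisfies $\#T_{i_0}=n$. The tree $T_{i_0}$ is distributed as $\T_n$, and $T_1,\dots,T_n$ are its subtrees. The following consequence of \eqref{eq:LLT} is standard, see for instance \cite{Jan}.

\begin{lemma}[Transfer]\label{lem:transfer}
For each $\delta>0$, the law of any $j\le(1-\delta)n$ consecutive terms of the bridge has a density at most $C_\delta$ with respect to the law of $(\xi_1,\dots,\xi_j)$. In particular, for $F\ge0$,
\begin{equation}\label{eq:fringe}
\E\Bigl(\sum_{u\in\T_n}F((\T_n)_u)\1_{\#(\T_n)_u\le(1-\delta)n}\Bigr)\le C_\delta\,n\,\E(F(\T)).
\end{equation}
\end{lemma}

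\begin{proof}
The density is at most $\sup_l\P(k_1+\dots+k_{n-j}=l)/\P(k_1+\dots+k_n=n-1)\le Cb_n/b_{n-j}$.
\end{proof}

\subsection{The range as a sum of overlaps}

Let $\nu_x(T)$ be the number of children of the root whose subtree visits $x$, positions being those of $W_T$. Define the \emph{overlap} of $T$ at $x$ and its total overlap by
\[
\omega_x(T)=(\nu_x(T)+\1_{x=0}-1)_+,\qquad \omega(T)=\sum_x\omega_x(T).
\]
These quantities can only decrease when subtrees are removed. The range of $T$ is $1-\omega(T)$ plus the sum of the ranges of the subtrees of the children of the root. By induction,
\begin{equation}\label{eq:toll}
R(T)=\sum_{u\in T}\bigl(1-\omega(T_u)\bigr).
\end{equation}

Let $Y[a,b]$ be the sum of the ranges of the trees coded by $\xi_a,\dots,\xi_b$, the last of which may be incomplete. As a function of $b$, it has increments in $\{0,1\}$. By \eqref{eq:toll} and the monotonicity of $\omega$,
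\begin{equation}\label{eq:Y}
Y[a,b]=\sum_{i=a}^b\bigl(1-\omega(T_i|_{b-i+1})\bigr),\qquad Y[a,b']\le Y[a,b]+Y[b+1,b'].
\end{equation}
Set
\[
\tau_j=1-\E(\omega(\T|_j)),\qquad c_*=1-\E(\omega(\T)).
\]
Then $\E(Y[1,n])=\tau_1+\dots+\tau_n$. Hence $\tau_j\ge0$, and $c_*=\lim\tau_j\ge0$.

Let $p(x)=p_{\{0\}}(-x)$ be the probability that $W_\T$ visits $x$, and let $q=\theta*p$. Both are positive and tend to $0$ at infinity. Given $k_\varnothing=k$, the variable $\nu_x(\T)$ is binomial with parameters $k$ and $q(x)$. Therefore $e(x):=\E(\omega_x(\T))$ satisfies
\begin{equation}\label{eq:e}
e(x)=\psi(q(x))\ \text{ for }x\ne0,\qquad p-q=\1_{\{0\}}-e .
\end{equation}
In particular $q(x)\sim p(x)$.

\begin{lemma}\label{lem:flux}
If $d\ge d_c$ and $e(x)=o(\|x\|^{-d})$, then $p(x)/g(x)\to c_*$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:e} gives $p=g-g*e$, because $p$ tends to $0$ and $S$ is transient. In $\sum_ye(y)g(x-y)$, the terms with $\|x-y\|<\|x\|/2$ contribute $o(\|x\|^{-d})\cdot O(\|x\|^2)=o(g(x))$. For the other terms $g(x-y)/g(x)$ is bounded, and dominated convergence applies since $\sum e=1-c_*$.
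\end{proof}

\section{Visiting probabilities in the recurrent case}\label{sec:hit}

In this section we are in the recurrent case, and $\beta=\frac2{\alpha-1}=d_c-2$. The next lemma, proved in Appendix~\ref{app}, provides the expected profile of $p_A$.

\begin{lemma}[Profile]\label{lem:profile}
There are positive non-increasing functions $U$ and $m$ on $[0,\infty)$, with $U$ regularly varying of index $-\beta$ and $m\to0$, such that for large $r$ they are smooth and $m(r)=r^{d-2}U(r)$. Moreover $\varepsilon(t)=-\frac{d}{dt}\log m(e^t)$ is positive for large $t$ and satisfies
\begin{equation}\label{eq:profile}
\varepsilon\to d_c-d,\qquad\varepsilon'=o(\varepsilon),\qquad\varepsilon''=O(1),\qquad r^2\Phi(U(r))\sim\tfrac\beta2\,\varepsilon(\log r).
\end{equation}
If $d=d_c$, then also $m(r)^{\alpha-1}\Lambda(1/U(r))\to2/(\alpha-1)^3$.
\end{lemma}

\begin{proposition}\label{prop:hit}\leavevmode
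\begin{enumerate}[(i)]
\item For every finite nonempty $A$, we have $p_A(x)\sim U(\|x\|)$.
\item Let $d<d_c$ and $a>1$. There is $C_a$ such that $p_{B(\ell)}(x)\le aU(\|x\|)$ for all large $\ell$ and all $\|x\|\ge C_a\ell$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:hit} follows from (i), Lemma~\ref{lem:profile} and Slack's estimate $\Phi(\P(H(\T)>n))\sim\frac1{(\alpha-1)n}$ \cite{Sla}.

We will compare $p_A$ with multiples of
\[
w^\pm(x)=U(\|x\|)\bigl(1+M\,m(\|x\|)^\delta\bigr)^{\pm1}.
\]
The parameter $M$ is used to meet the boundary conditions, and it does not affect the asymptotics. It is therefore important that the next estimate be uniform in $M$.

\begin{lemma}[Barriers]\label{lem:barrier}
For every $\eta>0$ there are $\delta>0$ and $r_0$ such that the following holds for all $M\ge0$ and all $x$ with $r:=\|x\|\ge r_0$.
\begin{enumerate}[(i)]
\item $\mathsf Pw^-(x)-w^-(x)\ge(1-\eta)\Phi(U(r))\,w^-(x)$.
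\item $\mathsf Pw(x)-w(x)\le(1+\eta)\Phi(U(r))\,w(x)$ for every function $0\le w\le1+\sup w^+$ which equals $w^+$ on $\{y:\|y-x\|\le r/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
For $x\notin A$, the branching property gives $1-p_A(x)=\gen(1-\mathsf Pp_A(x))$, that is,
\begin{equation}\label{eq:pde}
\mathsf Pp_A(x)-p_A(x)=\psi(\mathsf Pp_A(x)).
\end{equation}
So $\mathsf Pp_A(x)\ge p_A(x)$, and the ratio of the two tends to $1$ as $p_A(x)\to0$.

\emph{Upper bound.} Fix $a>1$ and $\eta$ with $1+\eta<a^{\alpha-1}$. Take $\delta$ and $r_0$ from Lemma~\ref{lem:barrier}, and enlarge $r_0$ so that $\Phi(aU(r))>(1+\eta)\Phi(U(r))$ for $r\ge r_0$. We claim that for $\ell\ge r_0$ and $A\subset B(\ell)$,
\begin{equation}\label{eq:comp}
p_A\le aw^+\ \text{ on }B(2\ell)\setminus B(\ell)\quad\Longrightarrow\quad p_A\le aw^+\ \text{ outside }B(\ell).
\end{equation}
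Indeed, let $w=a(w^++\1_{B(\ell)})$. If $p_A-w$ takes a positive value, it has a positive maximum at some $x$, and $r=\|x\|>2\ell$. At this point $\mathsf Pp_A-p_A\le\mathsf Pw-w$ and $p_A>w\ge aU(r)$. Thus \eqref{eq:pde} and Lemma~\ref{lem:barrier} give
\[
\Phi(aU(r))\,w(x)\le\psi(p_A(x))\le\mathsf Pw(x)-w(x)\le(1+\eta)\Phi(U(r))\,w(x),
\]
a contradiction. For a fixed $A$, choose $\ell$, and then $M$ so large that $w^+\ge1$ on $B(2\ell)$. Since $m\to0$, we get $\limsup p_A(x)/U(\|x\|)\le a$.

\emph{Lower bound.} Fix $a<1$ and $\eta$ with $a^{\alpha-1}<1-\eta$. Take $r_0$ large, with $A\subset B(r_0)$. As $p_A>0$, we can choose $M$ such that $aw^-\le p_A$ on $B(r_0)$. Suppose that $aw^--p_A$ has a positive maximum at $x$. Then $r=\|x\|>r_0$ and $p_A(x)<aw^-(x)\le aU(r)$, so that
\[
(1-\eta)\Phi(U(r))\,aw^-(x)\le\mathsf Pp_A(x)-p_A(x)\le(1+o(1))\,\psi(p_A(x))\le(1+o(1))\,\Phi(aU(r))\,aw^-(x).
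\]
Here $o(1)$ refers to $r_0\to\infty$ and does not depend on $M$. This is impossible for large $r_0$. Hence $aw^-\le p_A$ everywhere, and (i) follows.

\emph{Balls.} Let $d<d_c$. Run the proof of \eqref{eq:comp} in dimension one, for plus or minus one coordinate of the walk, with $A=(-\infty,0]$ and $w(x)=aw^+(x\vee0)$, where $M$ is so large that $w(x)\ge1$ unless $x>0$ and $\|x\|\ge r_0$. Irreducibility plays no role in that argument. The one-dimensional profile has the same order as $U$ by \eqref{eq:profile}, so we obtain
\[
\P\bigl(\max_u\|W_\T(u)\|\ge\ell\bigr)\le C_1U(4\ell)\qquad(\ell\geq1).
\]
With $M=C_1m(4\ell)^{-\delta}$, this gives $p_{B(\ell)}\le w^+$ on $B(4\ell)\setminus B(2\ell)$. By \eqref{eq:comp}, applied with $2\ell$,
\[
p_{B(\ell)}(x)\le aU(\|x\|)\Bigl(1+C_1\bigl(m(\|x\|)/m(4\ell)\bigr)^\delta\Bigr)\qquad(\|x\|>2\ell).
\]
Since $m$ is regularly varying with index $d-d_c<0$ and $a>1$ is arbitrary, (ii) follows.
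\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Regard $w^\pm$ as functions on $\R^d$, and write $w^\pm=\exp(-f_\pm(t))$ with $t=\log\|x\|$. Put $\sigma=Mm^\delta/(1+Mm^\delta)\in[0,1)$, so that $\sigma'=-\delta\varepsilon\sigma(1-\sigma)$. Then
\[
f_\pm'=d-2+\varepsilon(1\pm\delta\sigma),\qquad f_\pm''=\varepsilon'(1\pm\delta\sigma)\mp\delta^2\varepsilon^2\sigma(1-\sigma).
\]
By \eqref{eq:profile}, for large $t$ the first three derivatives of $f_\pm$ are bounded uniformly in $M$ and $\delta\le1$. Moreover, in the coordinates $\Sigma_\theta^{-1}x$,
\[
\tfrac12\Delta w^\pm=\frac{w^\pm}{2r^2}\bigl(f_\pm'(f_\pm'-d+2)-f_\pm''\bigr)=\bigl(1+O(\delta)+o(1)\bigr)\Phi(U(r))\,w^\pm,
\]
uniformly in $M$. The third derivatives of $w^\pm$ are $O(r^{-3}w^\pm(x))$ within distance $r/2$ of $x$, and $\theta$ is centered with a finite third moment. So Taylor's formula gives
\[
\E\bigl(w^\pm(x+S_1)\1_{\|S_1\|\le r/2}\bigr)-w^\pm(x)=\tfrac12\Delta w^\pm(x)+O\bigl(r^{-3}w^\pm(x)\bigr).
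\]
The error is negligible because $\Phi(U(r))=r^{-2+o(1)}$. This proves (i), for which the large jumps can be dropped.

For (ii), let $\theta$ have a finite moment of order $d_c+\delta_0$. For large $r$ we have $(1+\sup w^+)/w^+(x)\le C/(U(r)m(r)^\delta)\le r^{\beta+\delta d_c+o(1)}$, uniformly in $M$. The jumps larger than $r/2$ thus contribute at most $r^{-2-\delta_0+\delta d_c+o(1)}w^+(x)$. This is negligible when $\delta<\delta_0/d_c$.
\end{proof}

\section{The range in the recurrent case}\label{sec:rec}

\subsection{In low dimension}

We use Marzouk's invariance principle \cite[Theorem 1]{Mar}. It is stated for $d=1$ and extends to $\Z^d$ because tightness can be checked coordinatewise, as noted in \cite{Aur}. Under Assumption~\ref{ass} with $d\le d_c$, it says that, for the uniform topology,
\begin{equation}\label{eq:snake}
\bigl(r_n^{-2}|u_{1\vee\lceil nt\rceil}|,\ r_n^{-1}W_{\T_n}(u_{1\vee\lceil nt\rceil})\bigr)_{t\in[0,1]}\xrightarrow{(d)}(\mathsf H_t,\Sigma_\theta\mathsf W_t)_{t\in[0,1]}.
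\end{equation}
Recall that $\mathsf H$ is continuous, vanishes at $0$ and $1$, and is positive in between. The point is to show that the walk leaves few holes in the region it covers.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Skorokhod's representation we may assume that \eqref{eq:snake} holds almost surely. Put $V(I)=\Leb(\Sigma_\theta\mathsf W(I))$. The set $\mathsf W([0,1])$ is compact, so the volumes of its neighbourhoods decrease to its own volume. Hence $\limsup r_n^{-d}R(\T_n)\le V([0,1])$.

For the lower bound, fix $\eta>0$ and $0<\epsilon\le\frac1{2\eta}$. Let $F(T)$ count the sites $x$ with $\eta r_n\le\|x\|\le r_n/\eta$ which are not visited by $W_T$ but lie within distance $\epsilon r_n$ of a visited site. Then $\E(F(\T))$ is the sum of $p_{B(\epsilon r_n)}(x)-p_{\{0\}}(x)$ over this annulus. We have $U(r_n)\asymp1/b_n$, because $\Phi(U(r_n))\asymp r_n^{-2}=\Phi(1/b_n)$. So Proposition~\ref{prop:hit} gives
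\begin{equation}\label{eq:holes}
\lim_{\epsilon\to0}\limsup_{n\to\infty}b_nr_n^{-d}\,\E(F(\T))=0 .
\end{equation}

Let $\zeta>0$. Choose successively $s$, $h_0$, $\delta$ and $\eta$ so small that $v_\theta\eta^d<\zeta$ and that, with probability at least $1-\zeta$,
\[
V([s,1-s])\ge V([0,1])-\zeta,\qquad\min_{[s,1-s]}\mathsf H>3h_0,\qquad\max_{[0,2\delta]}\mathsf H<h_0,\qquad\max|\mathsf W|<\frac1{4\eta}.
\]
On this event and for large $n$, the vertices $u_i$ with $sn\le i\le(1-s)n$ have a common ancestor at each height in $[h_0r_n^2,2h_0r_n^2]$. Let $u$ be one of these ancestors. Its rank is at least $2\delta n$, so its subtree has at most $(1-\delta)n$ vertices. At least $r_n^d(V([s,1-s])-o(1))$ sites are within distance $\epsilon r_n$ of a site visited by this subtree, and they are all within distance $r_n/\eta$ of $W_{\T_n}(u)$. Therefore
\[
R(\T_n)\ge r_n^d\bigl(V([0,1])-2\zeta-o(1)\bigr)-F((\T_n)_u).
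\]
Average this over the possible $u$, of which there are at least $h_0r_n^2/2=h_0n/(2b_n)$. By \eqref{eq:fringe}, the average of $F((\T_n)_u)$ is bounded by a variable with mean at most $2C_\delta h_0^{-1}b_n\E(F(\T))$. By \eqref{eq:holes}, letting $n\to\infty$, $\epsilon\to0$ and $\zeta\to0$, we conclude that $r_n^{-d}R(\T_n)\to V([0,1])$ in probability.

Positivity of the limit follows from the classical energy method. The tree coded by $\mathsf H$ has Hausdorff dimension $\frac\alpha{\alpha-1}>\frac d2$ \cite{DLG,HM}. By Frostman's lemma, it carries a probability measure $\pi$ with $\iint\mathrm{dist}^{-d/2}\,d\pi\,d\pi<\infty$. Given $\mathsf H$, this integral is a constant multiple of the expected squared $L^2$ norm of the Fourier transform of the image of $\pi$ under $\mathsf W$. That image therefore has a density almost surely.
\end{proof}

\subsection{At the critical dimension}

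Here $d=d_c$ and $\Lambda(\infty)=\infty$, so that $\beta=d-2$ and $\gamma_n$ is slowly varying. We set $\gamma_n=1$ for the first few $n$. Everything rests on the following estimate.

\begin{lemma}\label{lem:tau}
We have $\tau_j\sim\gamma_j$ as $j\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
First consider the i.i.d.\ sequence, and write $Y_n=Y[1,n]$. Lemma~\ref{lem:tau} gives $\E(Y_n)\sim n\gamma_n$. The increment $I_i=Y_i-Y_{i-1}\in\{0,1\}$ is independent of $Y[i+1,n]$, and $Y_n^2\le2\sum_iI_i(1+Y[i+1,n])$ by \eqref{eq:Y}. Hence $\E(Y_n^2)\le3(n\gamma_n)^2$ for large $n$.

Fix $J\ge3$ and let $a_l=\lfloor ln/J\rfloor$. By \eqref{eq:Y}, $Y_n$ is at most $\sum_{l=0}^{J-1}Y[a_l+1,a_{l+1}]$. This sum of independent variables has mean $(1+o(1))n\gamma_n$ and variance at most $(3+o(1))(n\gamma_n)^2/J$. As $J$ is arbitrary, $\E\bigl((Y_n/(n\gamma_n)-1)_+\bigr)\to0$. Since the mean of $Y_n/(n\gamma_n)$ tends to $1$, this variable tends to $1$ in $L^1$.

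Now consider the bridge. By Lemma~\ref{lem:transfer}, whenever $0<l'-l<J$,
\[
Y[a_l+1,a_{l'}]/(n\gamma_n)\xrightarrow{(\P)}(l'-l)/J .
\]
By \eqref{eq:toll} and the monotonicity of $\omega$, we have $R(\T_n)\le\sum_{l=0}^{J-1}Y[a_l+1,a_{l+1}]$, which gives the upper bound. If $a_l<i_0\le a_{l+1}$, then
\[
R(\T_n)\ge Y[i_0,a_{l+J-1}]\ge Y[a_l+1,a_{l+J-1}]-Y[a_l+1,a_{l+1}].
\]
For each of the $J$ possible values of $l$, the right-hand side is $(1-2/J+o_\P(1))n\gamma_n$. Let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tau}]
By Proposition~\ref{prop:hit}, $q(x)\sim p(x)\sim U(\|x\|)=o(g(x))$. By \eqref{eq:e} and \eqref{eq:profile},
\[
e(x)\sim\tfrac{d-2}2\,\varepsilon(\log\|x\|)\,m(\|x\|)\,\|x\|^{-d}=o(\|x\|^{-d}).
\]
Thus $c_*=0$ by Lemma~\ref{lem:flux}. Write $b=b_j$ and $r=r_j$, and define $\rho$ by $U(\rho)=1/b$. Then $m(\rho)=\rho^{d-2}/b\sim C_\theta\gamma_j$ by Lemma~\ref{lem:profile}, and
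\[
\vartheta:=\rho^2/r^2=\rho^2\Phi(U(\rho))\to0 .
\]
Since $c_*=0$, we have $\tau_j=\E(\omega(\T)-\omega(\T|_j))=E_0+E_1-E_2$, where
\[
E_0=\sum_{\|x\|>\rho}e(x),\qquad E_1=\sum_{\|x\|\le\rho}\E\bigl(\omega_x(\T)-\omega_x(\T|_j)\bigr),\qquad E_2=\sum_{\|x\|>\rho}\E\bigl(\omega_x(\T|_j)\bigr).
\]
The first term is the main one:
\[
E_0\sim\tfrac{d-2}2\,d\,v_\theta\int_{\log\rho}^\infty\varepsilon(t)m(e^t)\,dt=\frac{m(\rho)}{C_\theta}\sim\gamma_j .
\]

\emph{Bound on $E_1$.} Mark each vertex of $\T$ independently with probability $1/j$, and let $s$ be the probability that there is a mark. Then $1-s=(1-1/j)\gen(1-s)$, so $\psi(s)\sim1/j$ and $s\sim1/b$. A tree with more than $j$ vertices has a mark with probability at least $1/2$. So the term of $E_1$ indexed by $x$ is at most $2\E(\omega_x(\T);\T\text{ has a mark})$.

For $x\ne0$, $\omega_x$ is at most the number of children $v$ of the root such that both the subtree of $v$ and the subtree of another child visit $x$. The mark is at the root, or in the subtree of a child other than $v$, or in the subtree of $v$. Since $\sum_k\mu(k)k(1-(1-z)^{k-1})=\psi'(z)$, these three cases give
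\[
\E(\omega_x(\T);\T\text{ has a mark})\le q(x)/j+q(x)\psi'(s)+s\,\psi'(q(x)).
\]
For $x=0$ the same holds with $s$ as the last term. On $B(\rho)$ we have $q(x)\ge cs$, so by concavity of $\Phi$ the right-hand side is at most $Cq(x)\Phi(1/b)=Cq(x)/r^2$. By Karamata's theorem, $\sum_{B(\rho)}q\le C\rho^d/b$. Hence $E_1\le C\vartheta\,m(\rho)=o(\gamma_j)$.

As $E_2\ge0$, we already know that $\tau_i\le C\gamma_i$ for all $i$. Given that the vertex $u_i$ exists, its subtree is distributed as $\T$. So \eqref{eq:toll}, \eqref{eq:LLT} and Karamata's theorem give
\begin{equation}\label{eq:ER}
\E(R(\T|_j))=\sum_{i=1}^j\P(N\ge i)\,\tau_{j-i+1}\le Cj\gamma_j/b=Cr^2\gamma_j .
\end{equation}

\emph{Bound on $E_2$.} Let $p_j(x)$ be the probability that the walk on $\T|_j$ visits $x$, and let $q_j=\theta*p_j\le q$. For $x\ne0$, $\omega_x(\T|_j)$ is at most the number of pairs $i<l$ such that the subtrees of the $i$-th and $l$-th children both visit $x$ within $\T|_j$. This forces the other $l-2$ subtrees before the $l$-th to have at most $j$ vertices each. With $s'=\P(N>j)\asymp1/b$, we get from \eqref{eq:Phi}
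\[
\E(\omega_x(\T|_j))\le q_j(x)^2\sum_{l\ge2}\mu([l,\infty))(l-1)(1-s')^{l-2}=q_j(x)^2\,\Phi'(s')\le C\frac b{r^2}\,q_j(x)^2 .
\]
Since $m$ is non-increasing, $q(x)\le Cb^{-1}(\rho/\|x\|)^{d-2}$ for $\|x\|\ge\rho$. Using $d\ge4$ for $\|x\|\le r$, and \eqref{eq:ER} for $\|x\|>r$, we obtain
\[
\sum_{\|x\|>\rho}q_j(x)^2\le C\frac{\rho^d}{b^2}\log\frac r\rho+\frac Cb\Bigl(\frac\rho r\Bigr)^{d-2}r^2\gamma_j .
\]
Hence $E_2\le C\bigl(\vartheta\log(1/\vartheta)+\vartheta^{(d-2)/2}\bigr)\gamma_j=o(\gamma_j)$.
\end{proof}

\section{Fluctuations in the transient case}\label{sec:high}

In this section $\alpha<2$ and $d>d_c$, so that $d>4$ and $1<\kappa<\alpha$. We write $b=b_n$ and $\rho=b^{1/(d-2)}$. Thus
\[
b^\kappa=\rho^d=b\rho^2,\qquad n=b^{\alpha+o(1)},\qquad n\P(k_1>xb)\to\Pi((x,\infty)).
\]
Truncated moments of $\mu$ will be estimated by Karamata's theorem without further comment. Let
\[
h(k)=\sum_x\E\bigl((\mathrm{Bin}(k,q(x))+\1_{x=0}-1)_+\bigr)
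\]
be the mean overlap of $\T$ given $k_\varnothing=k$, so that $\E(h(k_1))=1-c_*$.

\begin{proposition}[The degrees determine the range]\label{prop:degrees}
We have
\[
R(\T_n)=n-\sum_{u\in\T_n}h(k_u)+o_\P(b^\kappa).
\]
\end{proposition}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Apply the law of large numbers and Lemma~\ref{lem:transfer} to each half of the bridge. This gives $n^{-1}\sum_uh(k_u)\to1-c_*$ in probability. As $b^\kappa=o(n)$, Proposition~\ref{prop:degrees} and \eqref{eq:LL} show that $c_*=\P(\esc)>0$.

The first moment method gives $q\le g$, so $e(x)\le\|x\|^{-\alpha(d-2)+o(1)}=o(\|x\|^{-d})$. By Lemma~\ref{lem:flux}, $q(x)\sim c_*C_\theta\|x\|^{2-d}$. For $x\ne0$, the summand in $h(k)$ is $kq(x)-1+(1-q(x))^k$, which is at most $\min(kq(x),k^2q(x)^2)$. Rescaling space by $k^{1/(d-2)}$ and using dominated convergence, we find
\[
h(k)\sim v_\theta(c_*C_\theta k)^\kappa\int_0^\infty(e^{-s}-1+s)\,\kappa s^{-\kappa-1}\,ds=\chi k^\kappa .
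\]

It remains to prove that $b^{-\kappa}\sum_{i\le n}(h(k_i)-\E(h(k_1)))\to\chi Z$ for the bridge, where $\E$ refers to the law $\mu$. Split $h(k)$ as $h(k)\1_{k>\epsilon b}+h(k)\1_{k\le\epsilon b}$, and center each part. For the bridge, the process $b^{-1}\sum_{i\le nt}(k_i-1)$ converges to the stable bridge in the Skorokhod topology \cite{Duq}. So the contribution of the first part converges in distribution to $\chi Z^\epsilon$. By Lemma~\ref{lem:transfer} applied to each half, the contribution of the second part has second moment at most
\[
Cnb^{-2\kappa}\,\E\bigl(h(k_1)^2\1_{k_1\le\epsilon b}\bigr)\le C\epsilon^{2\kappa-\alpha}
\]
for large $n$, and $2\kappa>\alpha$. Each half of the stable bridge also has a bounded density with respect to the unconditioned process. The same computation therefore gives $\E((Z^\epsilon-Z^{\epsilon'})^2)\le C\epsilon^{2\kappa-\alpha}$ for $\epsilon'<\epsilon$. So $Z$ exists, and the convergence follows by letting $\epsilon\to0$.

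Finally, write $Z=Z'+Z''$ for the contributions of $[0,\frac12]$ and $[\frac12,1]$. They are independent given the value $X_{1/2}$ of the bridge. For the unconditioned process, $(X_{1/2},Z')$ is infinitely divisible, and its L\'evy measure is the image of $\Pi/2$ under $x\mapsto(x,x^\kappa)$. This measure is infinite and its convolution square is absolutely continuous. So $(X_{1/2},Z')$ has a density \cite[Theorem 27.7]{Sato}. The same is then true for the bridge, and $Z$ has a density.
\end{proof}

\subsection{Reduction to the degrees}

By \eqref{eq:toll}, we have to show that $\sum_u(\omega((\T_n)_u)-h(k_u))=o_\P(\rho^d)$. We will truncate the subtrees at a depth slightly larger than $\rho^2$, and write the truncated sum as the terminal value of a martingale on the unconditioned tree. The small degrees contribute a martingale whose deviations are so unlikely that conditioning on $N=n$ costs nothing. The large degrees are handled by a first moment bound.

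Let $\mathcal P_{i,j}$ be the set of ordered pairs $(u,w)$ of vertices with $|u|-|u\wedge w|=i$ and $|w|-|u\wedge w|=j$. Let $\mathcal K$ be the $\sigma$-field generated by the multiset of the degrees of $\T_n$, and put $\mathcal S=\sum_{u\in\T_n}k_u^2\ge n-1$. Lemma~\ref{lem:transfer} gives $\E(\sum_uf(k_u))\le Cn\E(f(k_1))$ for every $f\ge0$. Taking $f(k)=\min(k^2/b^2,1)$ and $f(k)=\1_{k>Ab}$ with $A$ large, we see that $\mathcal S=O_\P(b^2)$.

The next lemma plays the role of the bound of Devroye \& Janson \cite{DJ} on distances in trees with finite variance.

\begin{lemma}[Counting pairs]\label{lem:pairs}
For $f\ge0$ and $i,j\ge1$ with $i+j\le n/2$, we have in $\T_n$
\[
\E\Bigl(\sum_{(u,w)\in\mathcal P_{i,j}}f(k_u)\Bigm|\mathcal K\Bigr)\le\frac{4\mathcal S}n\sum_{u\in\T_n}f(k_u).
\]
\end{lemma}

The inequality also holds for $j=0$, since $u$ then determines $w$.

\begin{proof}[Proof of Proposition~\ref{prop:degrees}]
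Fix a small $\eta>0$, and set
\[
K=b^{1-\eta},\qquad D=\lceil\rho^2b^{\eta(2-\alpha)/4}\rceil,\qquad D_0=\lceil\rho^2b^{-\eta}\rceil .
\]
For a vertex $u$ of a tree $T$, let $\lambda_u=D(\lfloor|u|/D\rfloor+2)$ and $s_u=\lambda_u-|u|\in(D,2D]$. Define
\[
\omega'_u=\omega\bigl(T_u^{[s_u]}\bigr),\qquad h_s(k)=\E\bigl(\omega(\T^{[s]})\mid k_\varnothing=k\bigr).
\]
In words, $\omega'_u$ is the overlap at $u$ once the whole tree has been cut at height $\lambda_u$.

\medskip\noindent\emph{Step 1: truncation.}
The difference $\omega(T_v)-\omega'_v$ is nonnegative. It is at most the number of pairs $(u,w)$ with $u\wedge w=v$, $|u|-|v|>D$ and $W_T(u)=W_T(w)$. Given the shape of the tree, a pair of $\mathcal P_{i,j}$ has the same position with probability at most $C(i\vee j)^{-d/2}$, by \eqref{eq:heat}. Also $\sum_{i>D}\sum_{j\ge0}(i\vee j)^{-d/2}\le CD^{2-d/2}$. In $\T_n$, the pairs with $i+j>n/2$ contribute at most $Cn^{2-d/2}\le C$ in expectation. So Lemma~\ref{lem:pairs} with $f=1$ gives
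\[
\E\Bigl(\sum_v\bigl(\omega((\T_n)_v)-\omega'_v\bigr)\Bigm|\mathcal K\Bigr)\le C\mathcal SD^{2-d/2}+C .
\]
The same count at the root of $\T$ gives $0\le h(k)-h_s(k)\le Ck^2D^{2-d/2}$ for $s\ge D$. As $b^2\rho^{4-d}=\rho^d$ and $D/\rho^2\to\infty$, we have $\mathcal SD^{2-d/2}=o_\P(\rho^d)$. It is thus enough to prove that, in $\T_n$,
\begin{equation}\label{eq:goal}
\mathcal M:=\sum_u\bigl(\omega'_u-h_{s_u}(k_u)\bigr)=o_\P(\rho^d).
\end{equation}

\medskip\noindent\emph{Step 2: the martingale.}
We work with the unconditioned tree $\T$, coded by $\xi_1,\dots,\xi_N$, and the filtration $\F_t=\sigma(\xi_1,\dots,\xi_t)$. Set
\[
\mathcal M_t=\sum_{i\le t\wedge N}\bigl(\E(\omega'_{u_i}\mid\F_t)-h_{s_{u_i}}(k_i)\bigr),
\]
so that $\mathcal M_0=0$ and $\mathcal M_N=\mathcal M$. On the event $\{t\le N\}\in\F_{t-1}$, the term $i=t$ of $\mathcal M_t$ is zero. Let $J_t\ge0$ be the amount by which $\sum_{i<t}\omega'_{u_i}$ decreases when the subtree $\T_{u_t}$ is deleted. By the branching property, the tree left after this deletion is independent of $\xi_t$ given $\F_{t-1}$. Therefore
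\[
\mathcal M_t-\mathcal M_{t-1}=G_t-\E(G_t\mid\F_{t-1}),\qquad\text{where } G_t=\E(J_t\mid\F_t).
\]

Let $\mathcal U_t$ be the set of $w$ such that $(u_t,w)\in\mathcal P_{i,j}$ for some $1\le i\le2D$ and $0\le j\le2D$. We claim that
\begin{equation}\label{eq:J}
J_t\le2\,\#\bigl\{z\in\T_{u_t}^{[2D]}:\ W_\T(z)\in W_\T(\mathcal U_t)\bigr\}.
\end{equation}
The deletion only affects the strict ancestors $v$ of $u_t$ with $\lambda_v\ge|u_t|$. For these, $\lambda_v$ is a multiple of $D$ in $[|u_t|,|u_t|+2D)$, so it takes at most two values. Fix one of them, cut the tree at that height, and fix a site $x$. The deletion lowers the overlap at $v$ and at the site $x$ by at most one. It does so only if $\T_{u_t}$ visits $x$ and $v$ is the most recent strict ancestor of $u_t$ for which $\T_v\setminus\T_{u_t}$ visits $x$. So at most one $v$ is concerned for each $x$, and then $x\in W_\T(\mathcal U_t)$. This proves \eqref{eq:J}.

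Put $V_t=\E(\#\mathcal U_t\mid\F_{t-1})$. Given $\F_t$, the subtree $\T_{u_t}$ is independent of the rest of the tree, and it has on average $k_t$ vertices at each depth $s\ge1$. By \eqref{eq:J} and \eqref{eq:heat},
\begin{equation}\label{eq:G}
0\le G_t\le2+2k_t\sum_{s=1}^{2D}\min\bigl(1,Cs^{-d/2}V_t\bigr)\le C(k_t+1)\min\bigl(D,\ D_0+D_0^{1-d/2}V_t\bigr).
\end{equation}

\medskip\noindent\emph{Step 3: small degrees.}
Let
\[
\mathcal M'=\sum_{t\le n\wedge N}\bigl(G_t\1_{k_t\le K}-\E(G_t\1_{k_t\le K}\mid\F_{t-1})\bigr).
\]
By \eqref{eq:G}, the increments of this martingale are bounded by $CKD\le C\rho^db^{-\eta/2}$. The sum of their conditional variances is at most
\[
CnD^2\,\E\bigl((k_1+1)^2\1_{k_1\le K}\bigr)=\rho^{2d}\,b^{-\eta(2-\alpha)/2+o(1)} .
\]
Freedman's inequality \cite{Fre} gives $\P(|\mathcal M'|>\zeta\rho^d)\le2\exp(-b^{c})$ for each $\zeta>0$ and all large $n$. Since $\P(N=n)\ge c/(nb)$, we have $\mathcal M'=o_\P(\rho^d)$ also under the conditioning $N=n$.

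\medskip\noindent\emph{Step 4: large degrees.}
Let $f(k)=k\1_{k>K}+\E(k_1\1_{k_1>K})$. The variable $V_t$ is $\F_{t-1}$-measurable and $k_t$ is independent of $\F_{t-1}$. So \eqref{eq:G} shows that, on $\{N=n\}$,
\[
|\mathcal M-\mathcal M'|\le C\sum_{t\le n}f(k_t)\bigl(D_0+D_0^{1-d/2}V_t\bigr).
\]
Let $\mathcal U'_t\subset\mathcal U_t$ consist of the vertices with $j=1$. A vertex of $\mathcal U_t$ either precedes $u_t$, or belongs to the subtree of an unexplored vertex of $\mathcal U'_t$. Each such subtree contributes $2D$ vertices on average. This gives the pathwise bound $V_t\le\#\mathcal U_t+2D\,\#\mathcal U'_t$. From now on we work in $\T_n$. Lemma~\ref{lem:pairs} yields
\[
\E\Bigl(\sum_tf(k_t)V_t\Bigm|\mathcal K\Bigr)\le CD^2\,\frac{\mathcal S}n\sum_tf(k_t).
\]
Moreover $\mathcal S=O_\P(b^2)$, and
\[
D_0^{1-d/2}D^2\,\frac{b^2}n=\rho^2\,b^{\frac2{d-2}-(\alpha-1)+O(\eta)+o(1)} .
\]
The assumption $d>d_c$ says exactly that $\frac2{d-2}<\alpha-1$. So this quantity is at most $D_0$ when $\eta$ is small enough. Finally, $\sum_tf(k_t)=O_\P(n\E(k_1\1_{k_1>K}))=O_\P(b^{1+\eta(\alpha-1)+o(1)})$. Altogether,
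\[
|\mathcal M-\mathcal M'|=O_\P\bigl(D_0\,b^{1+\eta(\alpha-1)+o(1)}\bigr)=O_\P\bigl(\rho^d\,b^{-\eta(2-\alpha)+o(1)}\bigr)=o_\P(\rho^d).
\]
With Step 3, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Label the vertices at random by $1,\dots,n$ and condition on the degree $k_z$ of each label $z$. The tree is then uniform among the $(n-1)!$ labelled plane trees with these degrees. Prescribe a subtree with $l$ edges, each edge specifying a parent, a child and the rank of that child. Contracting this subtree to one vertex shows that it is present in exactly $(n-1-l)!$ of the trees.

Take $l=i+j$. A pair of $\mathcal P_{i,j}$ is described by the following choices:
\begin{itemize}
\item the branching vertex $v$, together with $k_v(k_v-1)$ choices of ranks;
\item $l-2$ distinct intermediate vertices $z$, each with $k_z$ choices of rank;
\item the endpoint $u$, and the endpoint $w$, for which $n-l$ labels remain.
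\end{itemize}
The mean of the $k_z$ is less than $1$. By Maclaurin's inequality, the sum of $\prod k_z$ over all ordered $(l-2)$-tuples of distinct labels is thus at most $n!/(n-l+2)!$. So the conditional expectation is at most
\[
\frac{(n-1-l)!}{(n-1)!}\cdot\frac{n!\,(n-l)}{(n-l+2)!}\cdot\mathcal S\sum_uf(k_u)=\frac{n\,\mathcal S\sum_uf(k_u)}{(n-l+1)(n-l+2)},
\]
and we conclude with $l\le n/2$.
\end{proof}

\appendix
\section{A smoothly varying profile}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, there is a smooth positive $L_1\sim L$ such that all the derivatives of $\ell(y)=\log L_1(e^y)$ tend to $0$. Set
\[
\lambda=\ell,\quad A=\frac{d_c-d}{\alpha-1}\quad\text{if }d<d_c;\qquad
\lambda(y)=\log\int_0^ye^{\ell(z)}dz,\quad A=\frac2{(\alpha-1)^3}\quad\text{if }d=d_c .
\]
In the second case $e^{\lambda(y)}\sim\Lambda(e^y)\to\infty$. Moreover $\lambda'=e^{\ell-\lambda}\to0$ by Karamata's theorem, and $\lambda''=\lambda'(\ell'-\lambda')=o(\lambda')$. In both cases $\lambda'$, $\lambda''$ and $\lambda'''$ tend to $0$. For large $t$, we can therefore define a smooth function $y(t)$ by
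\[
2t-(\alpha-1)y(t)+\lambda(y(t))=\log A .
\]
Put $U(e^t)=e^{-y(t)}$ and $m(r)=r^{d-2}U(r)$ for large arguments, and extend both functions by constants. Then $\varepsilon=y'-(d-2)$ and
\[
y'=\frac2{\alpha-1-\lambda'(y)}\to\beta,\qquad y''=\tfrac12(y')^3\lambda''(y),\qquad y'''\to0 .
\]
In particular $U$ is regularly varying with index $-\beta$, and $\varepsilon\to d_c-d$.

If $d<d_c$, then $r^2\Phi(U(r))\to A=\frac\beta2(d_c-d)$, and all the claims follow.

If $d=d_c$, then $\varepsilon=y'-\beta\sim\frac\beta{\alpha-1}\lambda'(y)>0$, so $\varepsilon'=y''=o(\varepsilon)$. Next, $m^{\alpha-1}=r^2U^{\alpha-1}=Ae^{-\lambda(y)}$, which gives $m\to0$ and the last claim of the lemma. Finally,
\[
r^2\Phi(U(r))\sim Ae^{\ell(y)-\lambda(y)}=A\lambda'(y)\sim\tfrac\beta2\,\varepsilon,
\]
because $A=\beta^2/(2(\alpha-1))$.
\end{proof}

\end{document}
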